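\documentclass[onecolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Growth of a soliton in wave scattering beyond the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a growth law for a stable soliton of the one-dimensional nonlinear Schr\"odinger equation struck by a weak, wide wave packet of arbitrary frequency. To all orders in the packet amplitude, the collision leaves an unexcited soliton and a set of harmonics, and the soliton gains $n-1$ particles for every particle emitted in the $n$th harmonic. The leading growth coefficient is given by an exact overlap integral. For the cubic-quintic model we evaluate it in closed form near the integrable limit, at all frequencies, and find its high-frequency asymptotics for every soliton. It follows that each soliton of this model grows, except possibly at isolated frequencies. The single-channel equations behind the Born approximation give the wrong prefactor even at infinitely high frequency.
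\end{abstract}

\maketitle

\section{Introduction}

A soliton of an integrable equation passes through radiation without changing its shape~\cite{ZS}. Once integrability is broken, the two can exchange particles and energy~\cite{KM}. Statistical arguments and simulations suggest that this exchange favors large solitons~\cite{ZPSY}, so one would like to know its sign and size in a single collision.

Dmitriev, Dmitrieva and Panin~\cite{DDP} studied this question for the nonlinear Schr\"odinger equation. In their simulations of the cubic-quintic model, a packet of frequency $\omega$ incident on a soliton of frequency $\gamma$ produces a wave of frequency $2\omega-\gamma$, and the soliton gains as many particles as this wave carries. They supported the equality by conservation arguments. Following Ref.~\cite{CSX}, they estimated the new wave for $\omega\gg|\gamma|$ in a Born approximation, dropping the coupling of the perturbation to its complex conjugate. The error of this procedure was not controlled.

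The closest rigorous result known to us is due to Perelman~\cite{Per}. She showed that a small soliton colliding with a large one in general splits into two outgoing waves, while the large one survives. We use the same scaling and a multiscale method of the same kind, but the growth is a much smaller effect than this splitting. Linear reflection caused by a weak quintic term was studied in Ref.~\cite{Sinha}. Second-harmonic emission is also known as the mechanism that damps internal modes~\cite{PKA}. In that problem it feeds the ground state~\cite{SW}, and Martel~\cite{Mar} proved that its rate is nonzero for small solitons with a focusing quintic term. There the oscillation is a bound mode whose frequency is fixed by the soliton.

In this paper we derive the growth law from the full nonlinear equation, with error bounds, for any smooth nonlinearity and any incident frequency. We then compute its coefficient for the cubic-quintic model in two limits, without the Born approximation.

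Section~\ref{setup} fixes the notation and Section~\ref{picture} states the results. Section~\ref{pert} develops the perturbation theory and proves the growth law. Section~\ref{cq} treats the cubic-quintic model, and Section~\ref{disc} contains a discussion. The error estimate and two computations are given in the appendices.

\section{Setup}
\label{setup}

We study the equation
\begin{equation}
\label{nls}
i\partial_t\psi=-\tfrac12\partial_x^2\psi+V(|\psi|^2)\psi\;,
\end{equation}
where $V$ is smooth and real and $V(0)=0$. It conserves the particle number $N=\int|\psi|^2dx$, the momentum and the energy $E$. We assume that it has a smooth family of solitons $f_\gamma(x)\e^{-i\gamma t}$, $\gamma=-\beta^2/2<0$. The profile $f=f_\gamma$ is positive, even and exponentially decaying, with $f'<0$ for $x>0$. Its particle number $N_s(\gamma)$ obeys the Vakhitov--Kolokolov condition $N_s'(\gamma)<0$~\cite{VK}. No other spectral assumption is needed.

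The initial state is
\begin{equation}
\label{init}
\psi(0,x)=f(x)+\eps\,a(\eps x)\,\e^{ipx+i\phi_0}\;,\qquad p>0\;,\quad \omega=p^2/2\;.
\end{equation}
The envelope $a\not\equiv0$ is smooth with compact support in $(-\infty,0)$, and $\eps$ is small. Thus the product of the amplitude and the width is of order one, as in the example of Ref.~\cite{DDP}. We put
\begin{equation}
\Omega=\omega-\gamma\;,\qquad \omega_n=\gamma+n\Omega=n\omega-(n-1)\gamma\;,\qquad p_n=\sqrt{2\omega_n}\quad(n\ge1)\;.
\end{equation}
Note that $\omega_n<0$ for $n\le0$.

Our main example is the cubic-quintic model, for which
\begin{equation}
\label{model}
V(s)=-s+gs^2\;,\qquad f^2=\frac{2\beta^2}{1+\sqrt{1-8g\beta^2/3}\,\cosh2\beta x}\;.
\end{equation}
For $g>0$ one has $N_s=\sqrt{3/(2g)}\,\mathrm{artanh}\sqrt{8g\beta^2/3}$, so all its solitons satisfy our assumptions. Ref.~\cite{DDP} uses $g=1$, where $-3/16<\gamma<0$.

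\section{Scattering picture}
\label{picture}

The growth is governed by two numbers $c_\pm(\omega)$, the amplitudes of the transmitted and reflected second harmonics for a unit incident amplitude. They are given exactly by Eq.~\eqref{c} below. We write $\|\cdot\|$ for the $H^1$ norm.

\begin{theorem}
\label{t1}
Fix $\omega>0$ and an integer $M\ge4$. For every sufficiently large fixed $T$ and all sufficiently small $\eps$, the solution of Eqs.~\eqref{nls},~\eqref{init} exists up to $t=T/\eps$, and at this time
\begin{equation}
\label{final}
\psi=\e^{i\theta_s+iv_sx}f_{\gamma'}(x-X)+\sum_{n=1}^M\sum_\pm\eps^na_n^\pm(\eps x)\,\e^{in\phi_0-i\omega_nt\pm ip_nx}+O(\eps^M)
\end{equation}
in the $H^1$ norm. The parameters $\theta_s,v_s,X,\gamma'$ and the envelopes $a_n^\pm$ do not depend on $\phi_0$. The envelopes are smooth, bounded uniformly in $\eps$, and supported within a $T$-independent distance of $\pm p_nT$. If $N_n$ is the number of particles in the two packets of frequency $\omega_n$, then
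\begin{equation}
\label{sum}
\Delta N_s\equiv N_s(\gamma')-N_s(\gamma)=\sum_{n=2}^M(n-1)N_n+O(\eps^M)\;.
\end{equation}
In particular,
\begin{equation}
\label{growth}
\Delta N_s=\Gamma(\omega)\,\eps^3\int|a|^4dY+O(\eps^4)\;,\qquad
\Gamma=\frac{p_2}{p}\left(|c_+|^2+|c_-|^2\right).
\end{equation}
The function $\Gamma$ is real analytic for $\omega>0$.
\end{theorem}

By Eq.~\eqref{sum}, any loss of particles is smaller than every power of $\eps$. To prove that the soliton grows, one must show that $\Gamma\ne0$. The next two results do this.

\begin{theorem}
\label{t2}
In the model~\eqref{model}, for any fixed $\gamma<0$ and $\omega>0$ and for $g\to0$,
\begin{equation}
\label{weak}
|c_\pm|=\frac{2\pi|g|}{9p_2}\,\frac{(p_2\mp p)(3p_2\mp p)}{\cosh\left[\pi(2p\mp p_2)/2\beta\right]}+O(g^2)\;.
\end{equation}
\end{theorem}

The leading term never vanishes, since $p_2>p$. By scaling, the expansion parameter is $g\beta^2$. Hence Eq.~\eqref{weak} also describes small solitons at $g=1$ with $\omega/|\gamma|$ fixed.

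\begin{theorem}
\label{t3}
In the model~\eqref{model} with $g=1$, fix any $\gamma\in(-3/16,0)$. Define $\ell>0$ by $\cosh2\beta\ell=(1-8\beta^2/3)^{-1/2}$ and put $q=2p-p_2$. As $\omega\to\infty$,
\begin{equation}
\label{high}
c_+=\left(\frac38\right)^{3/4}\frac{24\sqrt{\pi q}}{ip_2}\,\e^{-\pi q/2\beta}\left[\mathcal C\cos\left(q\ell-\frac{3\pi}4\right)+o(1)\right],
\end{equation}
and $c_-=O(p^{-1/2}\e^{-\pi(2p+p_2)/2\beta})$. The real constant $\mathcal C$ is independent of $\gamma$. It is the sum of the convergent series~\eqref{C}, and $|\mathcal C-0.566|<0.06$.
\end{theorem}

Thus the analytic function $\Gamma$ is not identically zero. For every soliton of the model of Ref.~\cite{DDP}, and every $\omega$ outside a discrete subset of $(0,\infty)$, the collision increases the soliton's particle number when $\eps$ is small enough.

\section{Perturbation theory}
\label{pert}

With $V$ and its derivatives evaluated at $f^2$, define
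\begin{gather*}
W=f^2V'\;,\qquad W_1=fV'+\tfrac12f^3V''\;,\qquad W_2=\tfrac12f^3V''\;,\\
H=-\tfrac12\partial_x^2-\gamma+V+W\;,\qquad L_\pm=H\pm W\;.
\end{gather*}
The substitution $\psi=\e^{-i\gamma t}(f+\eta)$ gives $i\partial_t\eta=\mathbb L\eta+\mathcal Q(\eta,\eta)+O(\eta^3)$, where
\begin{equation}
\mathbb L\eta=L_+\re\eta+iL_-\im\eta\;,\qquad \mathcal Q(\eta,\eta)=W_1(\eta^2+2|\eta|^2)+W_2\eta^{*2}\;,
\end{equation}
and $\mathcal Q$ is symmetric and real-bilinear. The kernels of $L_+$ and $L_-$ are spanned by $f'$ and $f$, respectively. Also $L_+\partial_\gamma f=f$ and $L_-(xf)=-f'$.

\subsection{First order}

For $\eta=u\e^{-in\Omega t}+v^*\e^{in\Omega t}$ the linearized equation is $\mathcal L_n(u,v)=0$, with
\[
\mathcal L_n=\begin{pmatrix}H-n\Omega&W\\W&H+n\Omega\end{pmatrix}.
\]
For $n\ge1$ the first channel is open, with momentum $p_n$. The second is closed, with decay rate $\kappa_n=(p_n^2+2\beta^2)^{1/2}$. Fix smooth cutoffs $\chi_\pm$ equal to $0$ for $\pm x\le1$ and to $1$ for $\pm x\ge2$. We call a pair of functions \emph{outgoing} if it differs by Schwartz functions from $(C_+\chi_+\e^{ip_nx}+C_-\chi_-\e^{-ip_nx},0)$ for some constants $C_\pm$.

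\begin{lemma}
For $n\ge1$ and any Schwartz source $F$, the equation $\mathcal L_nZ=F$ has exactly one outgoing solution.
\end{lemma}

\begin{proof}
Apply the free Green's functions $ip_n^{-1}\e^{ip_n|x|}$ and $\kappa_n^{-1}\e^{-\kappa_n|x|}$. The potentials decay exponentially, so this gives an integral equation with a compact operator on continuous functions of small exponential growth. Its solutions are exactly the outgoing solutions. By the Fredholm alternative it is enough to prove uniqueness.

For $F=0$ the flux $\im(u^*u'+v^*v')$ is constant. Hence $|C_+|^2=-|C_-|^2$, and $Z$ is square integrable. Collot, Germain and Pacherie~\cite{CGP} proved that the linearization about an even, positive, exponentially decaying soliton with $f'<0$ for $x>0$ has no eigenvalue in its essential spectrum. Therefore $Z=0$.
\end{proof}

The Lemma provides a unique scattering state $\Phi_n$ such that $\mathcal L_n\Phi_n=0$ and $\Phi_n-(\e^{ip_nx},0)$ is outgoing. The state incident from the right is $\Phi_n(-x)$. From now on $\Phi_1=(u,v)$.

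\subsection{Second order}

For $\eta=u\e^{-i\Omega t}+v^*\e^{i\Omega t}$, the oscillating part of $\mathcal Q(\eta,\eta)$ drives the equation
\begin{equation}
\label{second}
\mathcal L_2Z=-S\;,\qquad S=\begin{pmatrix}W_1(u^2+2uv)+W_2v^2\\ W_1(v^2+2uv)+W_2u^2\end{pmatrix}.
\end{equation}
We define $c_\pm$ as the constants $C_\pm$ of its outgoing solution. Multiply Eq.~\eqref{second} by $\Phi_2(\mp x)$, without complex conjugation, and integrate. The left side reduces to a Wronskian at infinity and equals $-ip_2c_\pm$. Thus
\begin{equation}
\label{c}
c_\pm=\frac1{ip_2}\int dx\;\Phi_2(\mp x)\cdot S(x)\;.
\end{equation}
The integral operator in the Lemma depends analytically on $\omega>0$, and in the model~\eqref{model} also on $g$. Hence so do $c_\pm$.

\subsection{All orders}
\label{all}

The soliton can recoil by a distance of order one during the collision, so we work in its frame. Put
\[
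\psi=\e^{i\theta(t)+i\dot Xy}\,U\;,\qquad y=x-X(t)\;,\qquad \ddot X=b\;,\qquad \dot\theta=-\gamma+\tfrac12\dot X^2+\mu\;,
\]
with $X=\dot X=\theta=0$ at $t=0$. Let $U$ depend on $y$, on $\tau=\eps t$ and on $\varphi=\phi_0-\Omega t$. Then Eq.~\eqref{nls} becomes $\mathcal R=0$, where
\begin{equation}
\mathcal R=\left[\mathcal D-i\eps\partial_\tau+\mu+by+V(|U|^2)\right]U\;,\qquad \mathcal D=i\Omega\partial_\varphi-\tfrac12\partial_y^2-\gamma\;.
\end{equation}
We look for formal series
\begin{equation}
\label{series}
U=f+\sum_{j\ge1}\eps^j\left(h_j+\chi_+w_j^++\chi_-w_j^-\right),\qquad
\mu=\sum_{j\ge2}\eps^j\mu_j(\tau)\;,\qquad b=\sum_{j\ge2}\eps^jb_j(\tau)\;.
\end{equation}
The functions $h_j$ are \emph{localized}: they are trigonometric polynomials in $\varphi$ with coefficients smooth in $\tau$ and Schwartz in $y$. The \emph{waves} $w_j^\pm$ are finite sums of terms $A(\tau,Y)\e^{in\varphi+iky}$, where $Y=\eps y$ and $A$ is smooth on $\pm Y\ge0$. A term is \emph{resonant} if $k^2/2=\omega_n$, which requires $n\ge1$. A resonant term is outgoing if $\pm k>0$ and incoming otherwise.

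Step $j$ of the construction determines $h_j$, $w_j^\pm$, $\mu_j$ and $b_{j+1}$; we set $\mu_1=b_1=0$. In this subsection, dots in formulas stand for terms fixed by the steps before $j$.

The residual $\mathcal R$ splits into three parts. Two of them are $\chi_\pm$ times the residuals of the two wave series taken alone, in which we write $by=bY/\eps$. The third part decays rapidly in $y$. In it we expand the amplitudes in powers of $Y=\eps y$, so that every order is localized. We make the three parts vanish separately.

\paragraph*{Wave equations.}
Let $\mathcal D$ act at fixed $Y$ and put $\mathcal T=-i\partial_\tau-\partial_y\partial_Y+b_2Y$. On each side,
\begin{equation}
\label{outer}
\begin{gathered}
\mathcal Dw_1=0\;,\qquad \mathcal Dw_2+\mathcal Tw_1=0\;,\\
\mathcal Dw_{j+1}+\mathcal Tw_j+(\mu_j+b_{j+1}Y)w_1=\dots\qquad(j\ge2)\;.
\end{gathered}
\end{equation}
Nonresonant amplitudes are found by dividing by $k^2/2-\omega_n$. They vanish in $w_1$ and $w_2$. Those of $w_{j+1}$ are fixed by the steps before $j$, because $\mathcal T$ does not mix different $(n,k)$.

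The resonant part of Eq.~\eqref{outer} is a transport equation for each resonant amplitude of $w_j$, with the operator $-i(\partial_\tau+k\partial_Y)+b_2Y$. The initial value is $a(Y)$ for the incident term of $w_1^-$ and zero for all other terms. This determines the incoming amplitudes. The outgoing ones also need a boundary value at $Y=0$.

\paragraph*{Localized equations.}
Let $U_j$ be the sum of $h_j$ and the resonant terms of $\chi_\pm w_j^\pm$, with amplitudes taken at $Y=0$. Then
\begin{equation}
\label{inner}
(i\Omega\partial_\varphi+\mathbb L)U_j+(\mu_j+b_jy)f=K_j\;,
\end{equation}
where $K_j$ is localized and fixed by earlier steps, and $K_1=0$. Each pair of harmonics $\pm n\ne0$ gives an equation with the operator $\mathcal L_n$. Once the incoming amplitudes are known, the Lemma determines these harmonics of $h_j$ and the missing boundary values.

Denote the average over $\varphi$ by $\langle\cdot\rangle$. The averaged equation can be solved for $\langle h_j\rangle$ exactly when
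\begin{equation}
\label{solv}
-\tfrac12N_sb_j=\int f'\re\langle K_j\rangle\,dy\;,\qquad \int f\im\langle K_j\rangle\,dy=0\;.
\end{equation}
We choose the solution orthogonal to $f'$ and $if$. It remains to arrange, at step $j$, that Eqs.~\eqref{solv} hold at order $j+1$.

\paragraph*{Step $1$.}
Let $\alpha(\tau)$ be the incident amplitude at $Y=0$. Then $U_1=\alpha u\e^{i\varphi}+\alpha^*v^*\e^{-i\varphi}$ and $\langle K_2\rangle=-\langle\mathcal Q(U_1,U_1)\rangle$. This average is proportional to $|\alpha|^2$, and $|\alpha|=|a(-p\tau)|$ for any real $b_2$. So the first condition defines $b_2$. The second condition is $\int W\im(uv^*)\,dy=0$. It follows on multiplying $(H+\Omega)v+Wu=0$ by $v^*$ and integrating.

\paragraph*{Step $j\ge2$.}
Here
\[
\langle K_{j+1}\rangle=i\partial_\tau\langle h_j\rangle-2\langle\mathcal Q(U_1,U_j)\rangle+\dots
\]
Indeed, the other terms involving step $j$ are $\mu_jh_1$ and terms linear in resonant waves with $\varphi$-independent coefficients. They average to zero.

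Compare a general choice of $\mu_j,b_{j+1}$ with the choice $\mu_j=b_{j+1}=0$. Among the incoming amplitudes only the incident one changes. The change is $is$ times the incident amplitude of $w_1^-$, where the real function $s$ solves $(\partial_\tau+p\partial_Y)s=-\mu_j-b_{j+1}Y$. Therefore $U_j$ changes by $s(\tau,0)\,\partial_\varphi U_1-\mu_j\partial_\gamma f$.

This does not affect $\langle\mathcal Q(U_1,U_j)\rangle$: the first term contributes a $\varphi$-derivative, and the second contributes only the harmonics $\pm1$. Hence
\[
\langle K_{j+1}\rangle=-i\mu_j'\,\partial_\gamma f+\dots
\]
Since $\int f\partial_\gamma f\,dy=N_s'/2\ne0$, Eqs.~\eqref{solv} determine $b_{j+1}$ and $\mu_j'$. We take $\mu_j(0)=0$. This completes the step.

\paragraph*{Early and late times.}
Until the packet reaches $Y=0$, only the incident wave is present and all localized terms vanish. So the transport problems have smooth solutions, and Eq.~\eqref{init} holds exactly.

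The following properties hold at each step, by induction. Resonant amplitudes vanish outside strips $|Y-k\tau|\le C$. Nonresonant amplitudes have compact support in $(\tau,Y)$. For large $\tau$ one has $b_{j+1}=\mu_j'=0$, and $h_j$ is the coefficient of $\eps^j$ in $f_{\gamma-\mu}$.

To see this, note that strips with different $k$ have compact intersection. Products of resonant terms with a single $(n,k)$ return the same $(n,k)$, by phase invariance. This gives the support properties of the nonresonant and incoming amplitudes, which therefore vanish for large $\tau$. Then $K_j$ is the same as in the expansion of the stationary profile $f_{\gamma-\mu}$. So the outgoing boundary values vanish, and $h_j$ is the stated coefficient. Finally, $K_{j+1}$ is real and even apart from $i\partial_\tau h_j$, and Eqs.~\eqref{solv} give $b_{j+1}=\mu_j'=0$.

Now stop after $J=M+3$ steps and call the result $\psi_{\rm app}$. Its residual is $O(\eps^{J+1})$ on a region of length $O(1/\eps)$, up to rapidly decaying terms of the same order. Thus $\|\mathcal R\|\le C\eps^J$ for $\tau\le T$. Appendix~\ref{error} shows that
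\begin{equation}
\label{close}
\|\psi-\psi_{\rm app}\|\le C\eps^{J-3}\;,\qquad 0\le t\le T/\eps\;.
\end{equation}
Step $j$ contains only harmonics with $|n|\le j$. Moreover, $X$, $\dot X/\eps$ and $\theta+\gamma t$ are bounded, so the change of frame can be absorbed into the envelopes. This proves Eq.~\eqref{final}.

\subsection{Particle balance}

A direct computation of $\gamma'$ would require the fourth order of the expansion. We use instead a relation of Manley--Rowe type~\cite{MR}, obtained from the Poincar\'e invariant of the family of solutions labeled by $\phi_0$:
\begin{equation}
\mathcal J=\frac1{2\pi}\int_0^{2\pi}d\phi_0\int dx\,\psi^*(-i\partial_{\phi_0})\psi\;.
\end{equation}
Integration by parts in $\phi_0$ and Eq.~\eqref{nls} give
\[
\frac{d\mathcal J}{dt}=\frac1{2\pi}\int_0^{2\pi}d\phi_0\;2\re\int dx\,(i\partial_t\psi)^*\partial_{\phi_0}\psi=\frac1{2\pi}\int_0^{2\pi}d\phi_0\,\partial_{\phi_0}E=0\;.
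\]
For $\psi_{\rm app}$, the time derivatives of $\mathcal J$ and $N$ are $O(\eps^J)$. So $\langle N\rangle-\mathcal J$ changes by $O(\eps^{J-1})$ during the collision.

Different harmonics are orthogonal under the average over $\phi_0$. Initially $\langle N\rangle-\mathcal J$ equals $N_s(\gamma)$. At the end it equals $N_s(\gamma')+\sum_n(1-n)N_n+O(\eps^J)$. Since $N_n=O(\eps^{2n-1})$, this proves Eq.~\eqref{sum}.

At step $2$, the harmonics $\pm2$ of Eq.~\eqref{inner} give Eq.~\eqref{second} multiplied by $\alpha^2$. The corresponding transport equations have no source, because $\partial_Y^2w_1$ and $|w_1|^2w_1$ contain only $n=1$. Hence
\begin{equation}
|a_2^\pm(Y)|=|c_\pm|\,\left|a(\pm pY/p_2-pT)\right|^2+O(\eps)\;.
\end{equation}
Squaring and integrating gives Eq.~\eqref{growth} and completes the proof of Theorem~\ref{t1}.

\section{Cubic-quintic model}
\label{cq}

\subsection{Nearly integrable limit}

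We first set $\beta=1$ and remove the factor $\e^{-i\gamma t}$. We treat $\psi^*$ as an independent field $\tilde\psi$ and put $\rho=\psi\tilde\psi$. Define
\begin{gather*}
P=ip\;,\qquad Q=\mp ip_2\;,\qquad d=1-P^2=2\Omega\;,\qquad m=\frac{1+PQ}{P+Q}\;,\\
\mathcal A=A\e^{Px-i(1-P^2)t/2}\;,\qquad \mathcal B=B\e^{Qx+i(1-Q^2)t/2}\;.
\end{gather*}
Since $1-Q^2=2d$, the product $\mathcal A^2\mathcal B$ is time independent. At $g=0$, the two-soliton solution~\cite{Hir} continued to these parameters is $\psi=G/D$, $\tilde\psi=\tilde G/D$, where
\begin{equation}
\label{hirota}
\begin{split}
D&=\cosh x+\mathcal A+\mathcal B+\mathcal A\mathcal B\left[(1+m^2)\cosh x-2m\sinh x\right],\\
G&=1+\mathcal A\left[(1+P^2)\cosh x-2P\sinh x\right]+\mathcal A\mathcal B\,(m-P)^2\;.
\end{split}
\end{equation}
The function $\tilde G$ follows from $G$ by exchanging $(\mathcal A,P)$ with $(\mathcal B,Q)$, and $\rho=\partial_x^2\ln D$. We use this solution as a power series in $A$ and $B$.

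The term of order $A$ in $(\psi,\tilde\psi)$ has the profile
\[
\e^{Px}\left((P-\tanh x)^2,\,-\sech^2x\right)=(1+ip)^2\Phi_1\;.
\]
Likewise, the term of order $B$ in $(\tilde\psi,\psi)$ has the profile $(1+ip_2)^2\Phi_2(\mp x)$. The term of order $A^2$ decays at infinity, so $c_\pm=0$ at $g=0$.

For general $g$, the pair $(f,f)+A_0\e^{-i\Omega t}\Phi_1+A_0^2\e^{-2i\Omega t}Z$ with $A_0=(1+ip)^2A$ solves the equations through order $A^2$. At $g=0$ it agrees to this order with Eq.~\eqref{hirota} at $B=0$, by the Lemma. Let $(\psi_g,\tilde\psi_g)$ be its $g$-derivative at $g=0$, and let $(\psi_B,\tilde\psi_B)$ be the $B$-derivative of the exact solution at $B=0$.

Both derivatives obey the same linearized equations, the first with the source $\rho^2(\psi,\tilde\psi)$ and the second with no source. Cross-multiplying, and writing $[F_1,F_2]=F_1\partial_xF_2-F_2\partial_xF_1$, we get
\[
i\partial_t(\tilde\psi_B\psi_g-\psi_B\tilde\psi_g)+\tfrac12\partial_x\left([\tilde\psi_B,\psi_g]+[\psi_B,\tilde\psi_g]\right)=\rho^2\,\partial_B\rho\;.
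\]
Take the coefficient of $A^2$, which is time independent, and integrate over $x$. The function $\tilde\psi_g$ decays at infinity, and so do the terms of order $A$ and $A^2$ in $\tilde\psi_B$. Only the Wronskian that appeared in Eq.~\eqref{c} survives:
\begin{equation}
\label{dc}
ip_2(1+ip)^4(1+ip_2)^2\,\partial_gc_\pm\big|_{g=0}=I\;,\qquad I=\int dx\,\left(\tfrac13\rho^3\right)_{A^2B}\;.
\end{equation}
The subscript denotes a Taylor coefficient. Appendix~\ref{residue} gives
\begin{equation}
\label{I}
I=\frac{4\pi d^3(P+Q)(P+3Q)}{9\cosh[\pi(2p\mp p_2)/2]}\;.
\end{equation}
Since $|1+ip|^4|1+ip_2|^2=2d^3$, this is Eq.~\eqref{weak} for $\beta=1$. The scaling law $c_\pm(g,\beta,p)=\beta^{-1}c_\pm(g\beta^2,1,p/\beta)$ proves Theorem~\ref{t2}.

\subsection{High frequencies}

Set $g=1$. As in above-barrier reflection~\cite{PK}, the amplitude is controlled by the nearest complex singularities. They lie at $x_\pm=\pm\ell+i\pi/2\beta$. With $\xi_\pm=ip(x-x_\pm)$, Eq.~\eqref{model} gives near these points
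\begin{equation}
\label{sing}
f^3\simeq\left(\tfrac38\right)^{3/4}\e^{\mp3\pi i/4}\left(\frac p{\xi_\pm}\right)^{3/2},\qquad
V+W\simeq\frac9{8(x-x_\pm)^2}\;,\qquad W\simeq\frac3{4(x-x_\pm)^2}\;.
\end{equation}
Also $W_1=3f^3-f$ and $W_2=f^3$.

Keep only the double pole, replace $\kappa_1$ by $p$, and seek a solution $\e^\xi(\hat u,\hat v)$ of the first-order equations. Then
\[
\hat u''+2\hat u'=\xi^{-2}\left(\tfrac94\hat u+\tfrac32\hat v\right),\qquad
\hat v''+2\hat v'+2\hat v=\xi^{-2}\left(\tfrac94\hat v+\tfrac32\hat u\right).
\]
The formal solution $\hat u=\sum u_j\xi^{-j}$, $\hat v=\sum v_j\xi^{-j}$ has $u_0=1$, $v_0=v_1=0$ and
\begin{equation}
\label{rec}
u_{j+1}=\frac{(j^2+j-\frac94)u_j-\frac32v_j}{2(j+1)}\;,\qquad
v_{j+2}=(j+1)v_{j+1}-\tfrac12\left(j^2+j-\tfrac94\right)v_j+\tfrac34u_j\;.
\end{equation}
Appendix~\ref{const} shows that
\begin{equation}
\label{bound}
|u_j|,\;|v_j|\le0.027\,(j-1)!\,1.4^j\qquad(j\ge4)\;.
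\end{equation}
Define the numbers $d_j$ by
\[
\sum_jd_j\xi^{-j}=\hat u(-\sqrt2\xi)\left(\hat u^2+2\hat u\hat v+\tfrac13\hat v^2\right)(\xi)+\hat v(-\sqrt2\xi)\left(\hat v^2+2\hat u\hat v+\tfrac13\hat u^2\right)(\xi)\;,
\]
and put
\begin{equation}
\label{C}
\mathcal C=\sum_{j\ge0}\frac{d_j\vartheta^j}{(3/2)_j}\;,\qquad \vartheta=2-\sqrt2=\lim_{p\to\infty}\frac qp\;,
\end{equation}
where $(3/2)_j$ is the rising factorial. This series converges absolutely, because $1.4\,\vartheta<1$.

We now justify the use of the formal solution. Move the contour in Eq.~\eqref{c} to the line $\Lambda$ on which $\re\xi_\pm=R$, with $R$ large and fixed. The integrand is analytic between the two contours and decays at their ends. Write $\Phi_1=t_1\e^{ipx}\Psi$, where $t_1$ is the transmission amplitude. On horizontal lines $\Psi=(\Psi_1,\Psi_2)$ is bounded and tends to $(1,0)$ at the right end. Hence
\begin{align*}
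\Psi_1(x)&=1+\int_x^\infty dx'\,\frac{\e^{2ip(x'-x)}-1}{ip}\left[(V+W)\Psi_1+W\Psi_2\right],\\
\Psi_2(x)&=-\int dx'\,\frac{\e^{-\kappa_1|x'-x|+ip(x'-x)}}{\kappa_1}\left[(V+W)\Psi_2+W\Psi_1\right].
\end{align*}
Both kernels are at most $2/p$ in modulus. On the real line this implies $t_1\to1$. On $\Lambda$ the potentials have $L^1$ norm $O(p/R)$, so for large $R$ the integral operator is a contraction in the supremum norm, uniformly in $p$.

Compare $\Psi$ on $\Lambda$ with
\[
\Psi^{(n)}=(1,0)+\sum_\pm\sum_{j=1}^n(u_j,v_j)\,\xi_\pm^{-j}\;.
\]
By Eq.~\eqref{bound}, truncation leaves in the differential equations a residual of $L^1$ norm at most $Cp\,(n+1)!\,1.4^nR^{-n}$, with $C$ independent of $n$ and $R$. The less singular parts of the potentials, the cross terms between $x_+$ and $x_-$, and the difference $\kappa_1^2-p^2$ add $O(\ln p)$ at fixed $n$ and $R$. The contraction estimate gives
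\[
\limsup_{p\to\infty}\;\sup_\Lambda|\Psi-\Psi^{(n)}|\le C(n+1)!\,1.4^nR^{-n}\;.
\]
The same argument applies to $\Phi_2(-x)$, with $\xi_\pm$ replaced by $-(p_2/p)\xi_\pm$.

On $\Lambda$ we have $|\e^{iqx}|=\e^{-\pi q/2\beta}\e^{qR/p}$, $\int|f|^3|dx|\le C\sqrt p$ and $\int|f||dx|\le C$. Choose $R=n/\vartheta$. In units of $\sqrt p\,\e^{-\pi q/2\beta}$, and in the limit $p\to\infty$, truncation then changes the integral for $c_+$ by at most
\[
C\e^n(n+1)!\,(1.4\,\vartheta/n)^n\le C'n^{3/2}(1.4\,\vartheta)^n\;.
\]
This tends to zero as $n\to\infty$.

In the truncated integral, rescale near $x_\pm$ and let $p\to\infty$. By Eq.~\eqref{sing} and dominated convergence, each term reduces to
\[
\frac1{2\pi i}\int_{\re\xi=R}d\xi\;\e^{\vartheta\xi}\,\xi^{-j-3/2}=2\sqrt{\frac\vartheta\pi}\;\frac{\vartheta^j}{(3/2)_j}\;.
\]
Letting $n\to\infty$, we find that the point $x_\pm$ contributes $12\,(3/8)^{3/4}\sqrt{\pi q}\;\mathcal C\,\e^{iqx_\pm\mp3\pi i/4}$ to $ip_2c_+$. The sum of the two contributions is Eq.~\eqref{high}.

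For $c_-$ the exponential factor is $\e^{i(2p+p_2)x}$, and the stated bound follows from the estimates on $\Lambda$. Together with the estimate of $\mathcal C$ in Appendix~\ref{const}, this proves Theorem~\ref{t3}.

\section{Discussion}
\label{disc}

The equality observed in Ref.~\cite{DDP} is the leading term of the sum rule~\eqref{sum}. At general frequencies the reflected second harmonic must be counted together with the transmitted one. The third harmonic has frequency $3\omega-2\gamma$, rather than the value $3\omega-\gamma$ quoted there, and each of its particles is accompanied by two particles entering the soliton.

The sum rule does not follow from the energy balance of a soliton at rest. If $r$ is the reflection amplitude in $\Phi_1$, momentum conservation gives $N_sv_s=2p|r|^2\eps\int|a|^2dY+O(\eps^2)$. For $r\ne0$ the recoil energy is of order $\eps^2$ and exceeds $|\gamma|\Delta N_s$. The invariant $\mathcal J$ is insensitive to the recoil.

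Our results also test the single-channel equations on which the Born approximation of Ref.~\cite{DDP} is based. They omit the closed channel, which is small on the real axis at high frequency. At a distance of order $1/p$ from $x_\pm$, however, it is of order one. If these reduced equations are solved exactly, the proof of Theorem~\ref{t3} applies with all $v_j=0$. It gives Eq.~\eqref{high} with a different constant $\mathcal C_0$, where $|\mathcal C_0-0.415|<0.06$. Thus $\mathcal C_0<\mathcal C$: the reduction reproduces the exponent and the oscillations but underestimates the amplitude.

Theorem~\ref{t1} concerns compactly supported envelopes, a fixed frequency, and times of order $1/\eps$, by which the packets have left the soliton. We do not treat the limit $t\to\infty$, and we have not decided whether $\Gamma$ actually has isolated zeros.

\appendix

\section{Error estimate}
\label{error}

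Here we prove Eq.~\eqref{close}. Let $(F_1,F_2)=\re\int F_1^*F_2\,dy$, and let $\tilde U=\e^{i\dot Xy}U$ with $U$ truncated at order $J$. By construction $\dot X=O(\eps)$ and $\dot\theta+\gamma=O(\eps^2)$. The difference $\tilde U-f$ is $O(\eps)$ in $W^{1,\infty}$ and $O(\eps^{1/2})$ in $H^2$.

We shift and rotate the whole approximate solution, writing
\[
\psi(t,x)=\e^{i(\theta+\sigma)}(\tilde U+\eta)(t,x-X-z)\;,\qquad (\eta,yf)=(\eta,i\partial_\gamma f)=0\;.
\]
The implicit function theorem defines $\sigma(t)$ and $z(t)$, since $(f',yf)$ and $(f,\partial_\gamma f)$ are nonzero. Initially $\eta=\sigma=z=0$. As long as $\|\eta\|\le\eps$ and $t\le T/\eps$,
\begin{equation}
\label{eta}
i\partial_t\eta=\mathbb L\eta+i(\dot X+\dot z)\partial_y\eta+\dot\sigma\eta+\dot\sigma\tilde U+i\dot z\,\partial_y\tilde U+F\;,\qquad \|F\|\le C\eps\delta\;,
\end{equation}
where $\delta=\|\eta\|+\eps^{J-2}$.

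The particle number and momentum of $\psi$ are conserved, and those of $\psi_{\rm app}$ change by $O(\eps^{J-1})$. Expanding the differences in $\eta$ gives
\[
|(\eta,f)|+|(\eta,if')|\le C\eps^{1/2}\delta\;.
\]
Next pair Eq.~\eqref{eta} with $\partial_\gamma f$ and with $iyf$. The left side vanishes by orthogonality, while $\mathbb L\partial_\gamma f=f$ and $\mathbb L(iyf)=-if'$. It follows that
\[
|\dot\sigma|+|\dot z|\le C\eps^{1/2}\delta\;.
\]

Now differentiate $(\mathbb L\eta,\eta)$ in time. The first term on the right of Eq.~\eqref{eta} drops out. Integration by parts bounds $(\mathbb L\eta,\partial_y\eta)$ and $(\mathbb L\eta,i\eta)$ by $C\|\eta\|^2$. Since $\mathbb L(if)=\mathbb Lf'=0$, we may replace $\tilde U$ by $\tilde U-f$, which supplies a second factor $\eps^{1/2}$. Altogether,
\[
\left|\frac d{dt}(\mathbb L\eta,\eta)\right|\le C\eps\delta^2\;.
\]

Under the condition $N_s'<0$ and our orthogonality conditions, Weinstein's coercivity estimate~\cite{Wei} reads $(\mathbb L\eta,\eta)\ge c\|\eta\|^2-C(\eta,f)^2$ with $c>0$. Hence, for small $\eps$,
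\[
\delta^2(t)\le C\eps^{2J-4}+C\eps\int_0^t\delta^2\,dt'\;.
\]
Gronwall's inequality gives $\delta\le C\eps^{J-2}$. The bound $\|\eta\|\le\eps$ is therefore never saturated, and the solution exists up to $T/\eps$. Finally $|\sigma|+|z|\le C\eps^{J-5/2}$, which proves Eq.~\eqref{close}.

\section{Evaluation of the integral}
\label{residue}

Put $q_\pm=2p\mp p_2$. The integrand in Eq.~\eqref{dc} decays at infinity and is multiplied by $-\e^{-\pi q_\pm}$ under $x\to x+i\pi$. Its only pole in the strip is at $i\pi/2$. So $I$ is $2\pi i/(1+\e^{-\pi q_\pm})$ times the residue there.

Set $x=i\pi/2+z$, $\mathcal A=i\alpha_1\e^{Pz}$ and $\mathcal B=i\alpha_2\e^{Qz}$. Then $\alpha_1^2\alpha_2=iA^2B\e^{-\pi q_\pm/2}$ and, up to a constant factor,
\[
D=\sinh z+\alpha_1\e^{Pz}+\alpha_2\e^{Qz}+\alpha_1\alpha_2\e^{(P+Q)z}\left[2m\cosh z-(1+m^2)\sinh z\right].
\]
For small $\alpha_{1,2}$ this function has one simple zero $z_0(t)$ near the origin. Integrating over a fixed small circle shows that we may take the residue at $z_0$ first and expand in $\alpha_{1,2}$ afterwards. We find it by an expansion about the moving pole, as in Ref.~\cite{WTC}.

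Let $w=\ln D$. The density $\rho$, the current $(\tilde\psi\psi_x-\psi\tilde\psi_x)/2i$ and the momentum flux $\psi_x\tilde\psi_x-\rho_{xx}/4-\rho^2/2$ equal $w_{xx}$, $-w_{xt}$ and $w_{tt}$, respectively. This follows from the local conservation laws for decaying two-soliton solutions, and for all parameters by continuation. Therefore
\begin{equation}
\label{MA}
w_{xx}w_{tt}-w_{xt}^2=\tfrac14(\rho_x^2-\rho\rho_{xx})-\tfrac12\rho^3\;.
\end{equation}
With $\zeta=z-z_0$, write
\[
w=\ln\zeta+k_0(t)+k_1(t)\zeta+\dots\;,\qquad \rho=-\zeta^{-2}+\rho_0+\rho_1\zeta+\rho_2\zeta^2+\rho_3\zeta^3+\dots
\]
The orders $\zeta^{-3}$ and $\zeta^{-1}$ of Eq.~\eqref{MA} give $\rho_1=\ddot z_0$ and $\frac92\rho_3+3\rho_0\rho_1=-\ddot k_1$. Hence
\begin{equation}
\label{res}
\mathop{\rm Res}_{z_0}\tfrac13\rho^3=\rho_3-2\rho_0\rho_1=-\tfrac83\rho_0\ddot z_0-\tfrac29\ddot k_1\;.
\end{equation}
Time derivatives contain no term $\alpha_1^2\alpha_2$, since this monomial is constant. So only the second order of $z_0$ and $\rho_0$ is needed.

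The relation $1-Q^2=2d$ implies $d=P^2-Q^2$ and $m=2P-Q$. Omitting $\alpha_2^2$ and higher orders, we find
\begin{align*}
z_0&=-\alpha_1-\alpha_2+P\alpha_1^2+3(Q-P)\alpha_1\alpha_2\;,\\
\ddot z_0&=\tfrac14d^2\left[\alpha_1+4\alpha_2-4P\alpha_1^2-3(Q-P)\alpha_1\alpha_2\right].
\end{align*}
At $z_0$ we have $D'=1+P\alpha_1+Q\alpha_2$ and $D''=-d(\alpha_1+2\alpha_2)$ to first order, and to second order
\[
D'''-D'=d\left[-P\alpha_1-2Q\alpha_2+P^2\alpha_1^2+3P(P-2Q)\alpha_1\alpha_2\right].
\]
Since $3\rho_0=D'''/D'-\frac34(D''/D')^2$, it follows that
\[
3\rho_0=1+d\left[-P\alpha_1-2Q\alpha_2+\tfrac14(5P^2+3Q^2)\alpha_1^2+3Q(Q-P)\alpha_1\alpha_2\right].
\]
The coefficient of $\alpha_1^2\alpha_2$ in $\rho_0\ddot z_0$ is thus $\frac16d^3(P+Q)(P+3Q)$. In Eq.~\eqref{res} it is $-\frac49d^3(P+Q)(P+3Q)$. Multiplying by $-\pi/\cosh(\pi q_\pm/2)$ gives Eq.~\eqref{I}.

\section{The high-frequency constant}
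\label{const}

Equations~\eqref{rec} give the following values, with decimals rounded:
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
u_j&-9/8&9/128&-147/1024&-0.298&-0.621\\
v_j&0&3/4&21/32&315/512&-0.846
\end{array}
\]
So Eq.~\eqref{bound} holds for $j=4,5$. If it holds for $j$ and $j+1$, the recurrence gives
\[
|u_{j+2}|\le\tfrac12\cdot0.027\,(j+1)!\,1.4^{j+1}\;,\qquad |v_{j+2}|\le0.027\,(j+1)!\,1.4^j\left(1.4+\tfrac12\right).
\]
Since $1.9<1.4^2$, the bound follows by induction.

The first four terms of Eq.~\eqref{C} are
\[
1-0.5680+0.1168+0.0169=0.5657\;.
\]
To bound the rest, let
\[
\Pi(\lambda)=1+0.66\lambda+0.141\lambda^2+0.027\lambda^3+0.021\lambda^4\;.
\]
Its coefficients of degree $j\le3$ bound $(|u_j|+|v_j|)\vartheta^j/j!$. The last coefficient bounds the sum of these quantities over $j\ge4$, because $0.054\sum_{j\ge4}(1.4\,\vartheta)^j/j<0.021$.

Each contribution to $d_j$ is a product of three coefficients of orders $j_1+j_2+j_3=j$. For $j\ge4$ we have $j!/(3/2)_j\le128/315$. Also $j!\ge4\,j_1!j_2!j_3!$ unless two of the orders vanish. At $\lambda=1$, the terms of degree at least four in $\Pi(\lambda)^2\Pi(\lambda/\sqrt2)$ sum to less than $0.44$. Those coming from a single factor sum to less than $0.048$. The rest of the series is therefore smaller in modulus than
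\[
\frac{128}{315}\left(0.048+\frac{0.392}4\right)<0.0594\;,
\]
and $|\mathcal C-0.566|<0.06$.

For the single-channel equations all $v_j$ are set to zero. Then $u_1$ and $u_2$ are unchanged, $u_3=45/1024$, and the same bounds apply. The first four terms are $1-0.5680-0.0319+0.0146=0.4147$, so $|\mathcal C_0-0.415|<0.06$.

\end{document}
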